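\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\def\bpi{\bm{\pi}}
\def\id{{\rm id}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\div{\operatorname{div}}

\begin{document}

\title{Relaxation to the Born rule for a free particle\\ in Bohmian mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the deterministic de Broglie--Bohm dynamics of an isolated system can drive every initial probability density to the Born distribution. For a free particle on the square two-torus, every smooth wave function without zeros, the ground state included, is a uniform limit of finite superpositions of plane waves whose Bohmian return map is Bernoulli. For these states the coarse-grained $H$-function tends to zero, whatever the initial density and the coarse-graining. The property survives small smooth perturbations if thirty parameters are readjusted, and it fails on open sets of states lying equally close. The proof combines an averaging theorem for weak high frequency waves with a hyperbolic map which is stable under perturbations satisfying finitely many conditions.
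\end{abstract}

\textbf{Keywords:} Bohmian mechanics, quantum relaxation, Born rule, mixing, averaging, Bernoulli diffeomorphism

\textbf{MSC (2020):} 81Q65, 37A25, 37D25, 34C29

\section{Introduction}

In the de Broglie--Bohm theory \cite{Bohm52} a particle follows a velocity field determined by its wave function $\psi$, and an ensemble with density $|\psi|^2$ at one time has this density at all times. The equations do not force an ensemble to start in this way, so the Born rule needs an explanation. One approach rests on typicality \cite{DGZ}. The other, which goes back to Bohm \cite{Bohm53}, asserts that other densities \textit{relax} to $|\psi|^2$. Bohm appealed to random collisions, and Bohm and Vigier \cite{BV} to fluctuations of a subquantum medium. Valentini \cite{Val91} proposed that the deterministic motion of an isolated system suffices, and showed that a coarse-grained $H$-function cannot exceed its initial value if there is no initial microstructure.

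This $H$-theorem does not show that equilibrium is reached, as is stressed in \cite{ACV, Val19}. The evidence for relaxation is numerical. For time-periodic superpositions in a planar box or oscillator, the $H$-function is seen to decay over a few periods \cite{VW, TRV, ACV}, while for some states trajectories remain confined and a residue is left \cite{CDE, ACV}. Abraham, Colin and Valentini \cite{ACV} ask whether the decay can continue all the way to zero, and explain that their computations cannot decide this. The convergence results known to us add noise to the equation of motion (see \cite{Nelson, HWCD}) or expose the particle to a succession of outside interactions (see \cite{Drezet}). To our knowledge, relaxation has not been proved for any wave function of a standard closed system.

We prove it here for a free particle on the two-torus (Section \ref{subsec-relax}). We then discuss how the property responds to perturbations (Section \ref{subsec-persist}), and show that the wave function alone can produce the diffusion which stochastic theories postulate (Section \ref{subsec-diffusion}).

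We use the following notation. The torus $\T^2=\R^2/2\pi\Z^2$ carries the normalized Lebesgue measure $\d x$, and $\<\cdot,\cdot\>$ is the associated pairing. We write $\bpi=(\pi,\pi)$, $m^\perp=(-m_2,m_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\{H,H'\}=\nabla^\perp H\cdot\nabla H'$. A vector in $\Z^2$ is \textit{primitive} if its entries are coprime. Smooth means $C^\infty$, and $c,C$ in inequalities are positive constants which may change from line to line.

\subsection{Relaxation to quantum equilibrium}\label{subsec-relax}

A \textit{state} is a smooth solution on $\R\times\T^2$ of
\begin{equation}\label{schrodinger}
i\partial_t\psi=-\tfrac12\Delta\psi
\end{equation}
with $\|\psi_t\|_{L^2}=1$, where $\psi_t=\psi(t,\cdot)$. A solution is \textit{nodeless} if it has no zeros in $\R\times\T^2$. It is a \textit{finite superposition} if it is a finite linear combination of the plane waves
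\[
E_k(t,x)=e^{i(k\cdot x-|k|^2t/2)},\quad k\in\Z^2.
\]
A nodeless state defines the Bohmian flow $X_t$ by
\begin{equation}\label{guidance}
\partial_tX_t=\Im\frac{\nabla\psi}{\psi}(t,X_t),\quad X_0=\id.
\end{equation}
Given a probability density $f_0$, we denote by $f_t$ the density of its image under $X_t$. If $f_0=|\psi_0|^2$, then $f_t=|\psi_t|^2$.

\begin{definition}
A nodeless state $\psi$ is \emph{relaxing} if, for every probability density $f_0\in L^1(\T^2)$ and every $\varphi\in L^\infty(\T^2)$,
\[
\lim_{t\to\infty}\<f_t-|\psi_t|^2,\varphi\>=0.
\]
\end{definition}

All solutions satisfy $\psi(t+2\pi,x+\bpi)=\psi(t,x)$. The long time behavior of \eqref{guidance} is therefore governed by the \textit{return map} $F=X_{2\pi}-\bpi$, which preserves $|\psi_0|^2\d x$. We call $F$ Bernoulli if, with this measure, it is isomorphic to a Bernoulli shift. Our main result is the following.

\begin{theorem}\label{thm-main}
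Let $\psi^0$ be a nodeless state and $\delta>0$. There is a nodeless state $\psi$ such that
\begin{itemize}
\item[\rm(i)] $\psi$ is a finite superposition and $\sup_{t,x}|\psi-\psi^0|<\delta$;
\item[\rm(ii)] the return map of $\psi$ is Bernoulli, and $\psi$ is relaxing.
\end{itemize}
\end{theorem}

For a finite partition $\mathcal C$ of the torus into cells of positive measure, the coarse-grained $H$-function is
\[
\bar H(t)=\sum_{A\in\mathcal C}\<f_t,{\bf 1}_A\>\log\frac{\<f_t,{\bf 1}_A\>}{\<|\psi_t|^2,{\bf 1}_A\>}.
\]

\begin{corollary}\label{cor-H}
For every even $d\geq2$, the free Schr\"odinger equation on $\T^d$ has nodeless finite superpositions, uniformly as close as we wish to the ground state $1$, for which $\bar H(t)\to0$ for every initial density and every partition.
\end{corollary}

\begin{remark}
\begin{itemize}
\item[\rm(1)] It matters that the Hamiltonian is given in advance. If $\div A=0$, then $\psi=1$ is stationary for $\frac12(-i\nabla-A)^2-\frac12|A|^2$ and has velocity $-A$. So any incompressible flow can be put in by hand through the choice of external fields.
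\item[\rm(2)] Nodes are usually regarded as the source of chaos and relaxation \cite{Frisk, VW, WP}. The theorem shows that they are not necessary: $|\psi|$ may be almost constant.
\item[\rm(3)] For $\psi^0=1$ the excited modes have total probability less than $\delta^2$. Their frequencies are high, however, and the mean energy is not small.
\item[\rm(4)] On the circle no nodeless state is relaxing, since the flow maps arcs to arcs of the same Born measure. We do not treat odd $d\geq3$, nor the box and the oscillator used in the simulations, and we obtain no rate as $t\to\infty$.
\end{itemize}
\end{remark}

\subsection{Persistence and failure of relaxation}\label{subsec-persist}

The states of Theorem \ref{thm-main} are determined by a bounded number of conditions, in the following sense.

\begin{theorem}\label{thm-persist}
Let $\psi^0$ be a nodeless state and $\delta>0$. There are a closed ball $B\subset\R^{30}$, a smooth family $\{\psi^\lambda\}_{\lambda\in B}$ of nodeless finite superpositions with $\sup_{t,x}|\psi^\lambda-\psi^0|<\delta$, and $\eta>0$ with the following property. For every smooth solution $\chi$ of \eqref{schrodinger} with $\|\chi_0\|_{H^5}<\eta$ there is $\lambda\in B$ such that $\psi^\lambda+\chi$, once normalized, is a nodeless state with Bernoulli return map.
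\end{theorem}

The confinement seen in \cite{CDE, ACV} also occurs near every nodeless state, and it is stable.

\begin{theorem}\label{thm-fail}
Let $\psi^0$ be a nodeless state and $\delta>0$. There is a nonempty set of nodeless states, open for the $C^\infty$ topology on the initial data, whose elements satisfy $\sup_{t,x}|\psi-\psi^0|<\delta$ and are not relaxing.
\end{theorem}

In particular, relaxation is not a generic property of smooth states.

\subsection{Diffusion on a finite time horizon}\label{subsec-diffusion}

At the ground state, the stochastic theory of \cite{Nelson} replaces the static Bohmian ensemble by a solution of the heat equation. Near the ground state the deterministic dynamics can imitate this, with any diffusion constant and up to a uniform drift.

\begin{theorem}\label{thm-diffusion}
There is $c_*\in\R^2$ with the following property. Given $\kappa,\delta>0$ and $T\in(0,2\pi)$, there is a relaxing finite superposition $\psi$ with $\sup_{t,x}|\psi-1|<\delta$ such that
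\[
\sup_{t\in[0,T]}\big|\big\<f_t-e^{t(\kappa\Delta-c_*\cdot\nabla)}f_0,\varphi\big\>\big|\leq\delta\,\|f_0\|_{H^2}\|\varphi\|_{C^1}
\]
for all probability densities $f_0\in H^2$ and all $\varphi\in C^1$.
\end{theorem}

\subsection{Strategy of the proofs}

Add to $\psi^0$ a wave of amplitude $N^{-1/2}$ and frequency $N$. The wave tends to zero uniformly, but its own current is of order one. Its interference with $\psi^0$ is larger still, of order $N^{1/2}$, but oscillates in time with frequency $N^2$. We remove the interference by a change of variables, using the classical method of averaging \cite{BM} to high order. What is left converges, with any prescribed number of derivatives, to the current of $\psi^0$ plus a divergence free drift. This is a quantum analogue of the Stokes drift of water waves.

The dispersion relation restricts the Fourier modes of the drifts obtained in this way. We generate the missing ones by Lie brackets of oscillating fields, as in geometric control theory (see \cite{AS} for fluids). It follows that Bohmian return maps approximate, up to conjugacy, every area preserving diffeomorphism homotopic to the identity.

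Approximation alone does not give mixing, because a small perturbation may create elliptic islands. We therefore approximate a map which stays Bernoulli under all $C^2$-small perturbations with the same $1$-jet at six points. The map is obtained by the slowing down procedure of Katok \cite{Katok79} and Gerber and Katok \cite{GK}. The idea that such maps are stable once finitely many jets are fixed is due to Gerber \cite{Gerber} and to Lewowicz and Lima de S\'a \cite{LL}, who used it to construct analytic models. We give a direct proof for an explicit example. The thirty conditions on the jets are then met exactly by Brouwer's theorem.

Section \ref{sec-prelim} contains preliminaries. The averaging results are proved in Section \ref{sec-averaging} and the model map is constructed in Section \ref{sec-model}. Section \ref{sec-proofs} completes the proofs of the theorems.

\section{Preliminaries}\label{sec-prelim}

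In this section we enlarge the class of Bohmian flows to a class which is invariant under changes of variables, and we recall the results of ergodic theory that we need. Unless otherwise stated, all objects in Sections \ref{sec-prelim} and \ref{sec-averaging} may depend smoothly on a parameter $\lambda$ in a closed Euclidean ball $B$ centered at $0$, and all limits are uniform in $\lambda$. The set of wave vectors of a finite superposition does not depend on $\lambda$.

\subsection{Currents and return maps}

Since $|k|^2\equiv k_1+k_2$ modulo $2$, every $E_k$ is a function on the compact manifold
\[
\M=(\R\times\T^2)/\Z\,(2\pi,\bpi).
\]
The characters of $\M$ are the functions
\begin{equation}\label{characters}
e^{i(m\cdot x-\omega t)},\quad m\in\Z^2,\quad\omega\in\tfrac12|m|^2+\Z.
\end{equation}

A \textit{current} is a smooth pair $J=(\rho,j):\M\to(0,\infty)\times\R^2$ with $\partial_t\rho+\div j=0$. A nodeless solution of \eqref{schrodinger} gives the current $J[\psi]=(|\psi|^2,\Im(\bar\psi\nabla\psi))$. A \textit{drift} is a smooth field $b:\M\to\R^2$ with $\div b=0$, and we write $J+b=(\rho,j+b)$.

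The flow $X_t$ of a current is the flow of its velocity $v=j/\rho$, and it carries $\rho(0)\,\d x$ to $\rho(t)\,\d x$. The return map $F=X_{2\pi}-\bpi$ preserves $\rho(0)\,\d x$, and
\begin{equation}\label{floquet}
X_{s+2\pi n}=X_s\circ F^n+n\bpi.
\end{equation}

\begin{lemma}\label{lem-mixing}
A nodeless state whose return map is mixing is relaxing.
\end{lemma}

\begin{proof}
Let $\mu=|\psi_0|^2\d x$, $u=f_0/|\psi_0|^2$ and $\varphi_{s,n}=\varphi(X_s+n\bpi)$. For $t=s+2\pi n$ with $s\in[0,2\pi]$, \eqref{floquet} gives
\[
\<f_t-|\psi_t|^2,\varphi\>=\int(u-1)\,\varphi_{s,n}\circ F^n\,\d\mu.
\]
The function $\varphi_{s,n}$ depends on $n$ only through its parity. These functions are thus uniformly bounded and form a compact subset of $L^2(\mu)$, on which mixing holds uniformly. This proves the claim for bounded $u$, and the general case follows by approximation in $L^1(\mu)$.
\end{proof}

A \textit{change of variables} is a family of diffeomorphisms $h_t(x)=x+u(t,x)$ of $\T^2$, with $u$ smooth on $\M$. It transforms $J$ into the current
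\begin{equation}\label{push}
h_*J=\Big(\frac{\rho}{\det Dh},\ \frac{\rho\,\partial_th+Dh\,j}{\det Dh}\Big)\circ h^{-1},
\end{equation}
whose velocity is $(\partial_th+Dh\,v)\circ h^{-1}$. The flow of $h_*J$ is $h_t\circ X_t\circ h_0^{-1}$, and its return map is $h_0\circ F\circ h_0^{-1}$.

Fix an integer $r\geq2$ and put $\|J\|_r=\sup_{\lambda,t}(\|\rho\|_{C^r(\T^2)}+\|j\|_{C^r(\T^2)})$. If currents converge in this norm to a current, then their flows converge in $C^r$, uniformly for bounded times.

\begin{definition}
We write $J^n\rightsquigarrow J$ if there are changes of variables $h^n$ such that $\sup|h^n-\id|\to0$ and $\|h^n_*J^n-J\|_r\to0$.
\end{definition}

For fixed $h$, the map \eqref{push} is linear and bounded for $\|\cdot\|_r$. Composing changes of variables, we obtain a diagonal principle:
\begin{equation}\label{diagonal}
J^n\rightsquigarrow J\ \text{ and }\ J^{n,l}\rightsquigarrow J^n\ (l\to\infty)\quad\Longrightarrow\quad J^{n,l(n)}\rightsquigarrow J
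\end{equation}
whenever $l(n)$ grows fast enough.

\subsection{Drifts with a prescribed return map}

We recall Moser's construction \cite{Moser65}. If $\rho,\rho'$ are smooth positive probability densities, then the flow of
\begin{equation}\label{moser}
\frac{\nabla\Delta^{-1}(\rho'-\rho)}{(1-s)\rho'+s\rho},\quad s\in[0,1],
\end{equation}
gives a diffeomorphism carrying $\rho'\d x$ to $\rho\,\d x$. It depends smoothly on parameters, equals the identity if $\rho'=\rho$, and tends to the identity in $C^r$ as $\rho'\to\rho$ in $C^r$.

\begin{lemma}\label{lem-suspension}
Let $J^0=(\rho,j)$ be a current, independent of $\lambda$, such that $\mu=\rho(0)\,\d x$ is a probability measure. Let $G_\lambda$ be a smooth family of $\mu$-preserving diffeomorphisms homotopic to the identity.
\begin{itemize}
\item[\rm(i)] There is a drift $b_\lambda$, whose spatial mean $c_\lambda$ does not depend on $t$, such that $J^0+b_\lambda$ has return map $G_\lambda$.
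\item[\rm(ii)] Suppose that $J^0=(1,0)$ and $T<2\pi$. Let $Y_t$ be the flow of a smooth divergence free field with zero spatial mean, compactly supported in $(0,T)\times\T^2$. Then, with the same $c_\lambda$, we can arrange that the flow of $J^0+b_\lambda$ is $Y_t+tc_\lambda$ on $[0,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the group of lifts to $\R^2$ of $\mu$-preserving diffeomorphisms homotopic to the identity. The mean displacement $M(g)=\int(g-\id)\,\d\mu$ is a homomorphism from $\mathcal G$ to $\R^2$. For $s\in\R^2$, let $K_s\in\mathcal G$ be the composition of the time $s_i$ maps of the fields $e_i/\rho(0)$, $i=1,2$. Then $M(K_s)=s$.

Each $g\in\mathcal G$ is joined to the identity by a smooth path in $\mathcal G$. Indeed, homotopic diffeomorphisms of $\T^2$ are smoothly isotopic \cite{EE}. We lift such an isotopy, append a path of translations if necessary, and correct the result by \eqref{moser}. For a family $g^\lambda$, we get paths $g_t^\lambda$ depending smoothly on $\lambda$ by going first to $g^0$ and then along $s\mapsto g^{s\lambda}$. We parametrize them by $t\in[0,2\pi]$ so that they are constant near the ends. If $M(g^\lambda)=0$, composition with $K_{-M(g_t^\lambda)}$ makes $M$ vanish along the whole path.

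For $c\in\R^2$, let $X^c_t$ and $F^c$ be the lifted flow and return map of $J^0+c$. We have
\[
\frac{\d}{\d t}\int(X^c_t-\id)\,\d\mu=\int j\,\d x+c,
\]
so $M(F^c)=M(F^0)+2\pi c$. Lift $G_\lambda$ smoothly and choose $c=c_\lambda$ so that $M(F^c)=M(G_\lambda)$. Let $g_t$ be a path as above from the identity to $(F^c)^{-1}\circ G_\lambda$, and put $X_t=X_t^c\circ g_t$.

This flow carries $\mu$ to $\rho(t)\,\d x$. If $v$ is its velocity, $b=\rho v-j$ is therefore divergence free. It equals $c$ near $t=0$ and $t=2\pi$, so it extends to a drift on $\M$. Since $M(g_t)=0$, the mean displacements of $X_t$ and $X^c_t$ agree, and hence $\int b\,\d x=c$. Finally $X_{2\pi}-\bpi=G_\lambda$, which proves (i).

In case (ii) we have $X^c_t=\id+tc$ and $M(Y_t)=0$. It suffices to take $g_t=Y_t$ on $[0,T]$ and to continue the path from $Y_T$ as above.
\end{proof}

\subsection{A criterion for the Bernoulli property}

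\begin{theorem}\label{thm-cone}
Let $F$ be a smooth area preserving diffeomorphism of a closed oriented surface, and let $U$ be a connected invariant open set of full area. Let $Q$ be a continuous field of quadratic forms of signature $(1,1)$ on $U$. If $F^*Q-Q$ is positive definite at every point of $U$, then $F$ is Bernoulli.
\end{theorem}

This is a combination of known results. The cones $\{Q\geq0\}$ are strictly invariant, so the Lyapunov exponents are nonzero almost everywhere \cite{Woj}. The hypothesis holds uniformly on compact subsets of $U$. By the local ergodic theorem (\cite[Theorem 4.1]{KB}, or the smooth case of the Main Theorem in \cite[\S7]{LW}), every point of $U$ has a neighborhood contained, modulo null sets, in one ergodic component. Since $U$ is connected, $F$ is ergodic. The same argument applies to all powers $F^n$, $n\geq1$, and Pesin's spectral decomposition \cite{Pesin} then gives the Bernoulli property.

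\section{Drifts generated by high frequency waves}\label{sec-averaging}

The aim of this section is the following result. In this section solutions of \eqref{schrodinger} are not required to be normalized.

\begin{proposition}\label{prop-drift}
Let $\psi^0$ be a nodeless finite superposition, and let $b$ be a drift whose spatial mean does not depend on $t$. There are nodeless finite superpositions $\psi^n$ such that $\psi^n\to\psi^0$ uniformly and
\[
J[\psi^n]\rightsquigarrow J[\psi^0]+b.
\]
\end{proposition}

\subsection{A single beam}

Let $w\in\Z^2\setminus\{0\}$. We call a finite superposition $\phi$ an \textit{envelope} for $w$ if $k\cdot w$ has the same value $\gamma$ for all its wave vectors $k$. Then $|\phi|^2w$ is a drift. Moreover $E_{k+Nw}=e^{i\Theta}E_k$ for these $k$, where
\[
\Theta(t,x)=Nw\cdot x-\big(\tfrac12N^2|w|^2+N\gamma\big)t.
\]
Thus $e^{i\Theta}$ is a function on $\M$, and $e^{i\Theta}\phi$ is an exact solution of \eqref{schrodinger} for every integer $N$.

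\begin{lemma}\label{lem-beam}
Let $\psi$ be a nodeless finite superposition, $b$ a drift and $\phi$ an envelope for $w$. Then, as $N\to\infty$,
\[
J\big[\psi+N^{-1/2}e^{i\Theta}\phi\big]+b\ \rightsquigarrow\ J[\psi]+b+|\phi|^2w.
\]
\end{lemma}

\begin{proof}
Put $\eps=N^{-1/2}$. Let $\cP$ be the class of sequences of functions of the form $U(t,x,\Theta(t,x),\eps)$, where the \textit{profile} $U(t,x,\theta,\eps)$ is smooth on $\M\times(\R/2\pi\Z)\times[0,\eps_0]$ for some $\eps_0>0$. We use the same letter for a sequence and its profile. The chain rule gives, for $U\in\cP$,
\begin{equation}\label{chain}
\nabla U\in\eps^{-2}w\,\partial_\theta U+\cP,\qquad \partial_tU\in-\tfrac12|w|^2\eps^{-4}\partial_\theta U+\eps^{-2}\cP.
\end{equation}
In particular, elements of $\eps^k\cP$ are $O(\eps^{k-2r})$ in $C^r(\T^2)$. A \textit{slow} function is a polynomial in $\eps$ whose coefficients are smooth functions on $\M$.

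\textit{Step 1: changes of variables.} Let $g=x+\eps^lU$ with $l\geq3$ and $U\in\cP$. The map
\[
(x,\theta)\mapsto\big(x+\eps^lU,\ \theta+\eps^{l-2}w\cdot U\big)
\]
of $\T^3$ depends smoothly on $(t,\eps)$ and is the identity at $\eps=0$. For small $\eps$ it is a diffeomorphism whose inverse is also smooth in $(t,\eps)$. It preserves $\theta-\Theta(t,x)$, and its restriction to the graph of $\Theta(t,\cdot)$ is $g_t$. Consequently $g$ is a change of variables, and
\[
\cP\circ g^{-1}\subset\cP,\qquad g^{-1}\in x+\eps^l\cP,\qquad\det Dg\in1+\eps\cP.
\]
By Taylor's formula, $a\circ g^{-1}\in a+\eps^l\cP$ for slow $a$. The density of our current lies in $|\psi|^2+\eps\cP$, and it stays in this class under each such change of variables.

\textit{Step 2: the leading correction.} Put $z=e^{i\Theta}\phi/\psi$, and let $v^0$ be the velocity of $J[\psi]+b$. Modulo $\eps\cP$, the velocity of our current is
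\[
v\equiv v^0+\eps^{-1}w\Re\frac{z}{1+\eps z}\equiv v^0+\eps^{-1}w\Re z-w\Re(z^2).
\]
Take $g=x+\eps^3U$ with $U=2|w|^{-2}w\Im z$. Since $\partial_\theta\Im z=\Re z$, \eqref{chain} gives, again modulo $\eps\cP$,
\[
\eps^3\partial_tU\equiv-\eps^{-1}w\Re z,\qquad\eps^3(v\cdot\nabla)U\equiv2w(\Re z)^2.
\]
Now $2(\Re z)^2-\Re(z^2)=|z|^2$. Hence the new velocity lies in $v^\infty+\eps\cP$, where
\[
v^\infty=v^0+|\phi|^2w/|\psi|^2
\]
is the velocity of $J[\psi]+b+|\phi|^2w$.

\textit{Step 3: higher orders.} Suppose that the velocity is $v=\bar v+\eps^kV$, with $k\geq1$, $V\in\cP$, and $\bar v$ slow and equal to $v^\infty$ at $\eps=0$. Let $\bar V$ be the mean in $\theta$ of $V|_{\eps=0}$, and solve
\[
\tfrac12|w|^2\partial_\theta U=V|_{\eps=0}-\bar V.
\]
For $g=x+\eps^{k+4}U$, \eqref{chain} gives $\partial_tg+Dg\,v\in\bar v+\eps^k\bar V+\eps^{k+1}\cP$. By Step 1 the new velocity lies in the same class. After finitely many steps we obtain a change of variables $h=\id+O(\eps^3)$ after which the velocity is $\bar v+\eps^kV$ with $k=2r+1$. This converges to $v^\infty$ in $C^r$.

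\textit{Step 4: the density.} Let $\rho$ be the density after the change of variables $h$. Suppose that $\rho=\bar\rho+\eps^lR$, where $1\leq l<k$, $R\in\cP$, and $\bar\rho$ is slow and equal to $|\psi|^2$ at $\eps=0$. By Step 1 this holds for $l=1$. The continuity equation and \eqref{chain} give
\[
\partial_t\bar\rho+\div(\bar\rho\,\bar v)-\tfrac12|w|^2\eps^{l-4}\partial_\theta R\in\eps^{l-2}\cP.
\]
Multiply by $\eps^{4-l}\varphi\,e^{-in\Theta}$, with $\varphi\in C^\infty(\M)$ and $n\in\Z\setminus\{0\}$, and integrate over $\M$. The slow terms contribute $O(\eps^q)$ for every $q$, by integration by parts in $x$. For any $U\in\cP$, the integral of $U$ over $\M$ converges to the integral of the $\theta$-mean of $U|_{\eps=0}$, as one sees by expanding in a Fourier series in $\theta$. In the limit we find that the $n$-th Fourier coefficient of $R|_{\eps=0}$ vanishes.

Thus $R|_{\eps=0}$ does not depend on $\theta$. It can be absorbed in $\bar\rho$, which raises $l$ by one. We reach $l=k$, and so $\rho\to|\psi|^2$ in $C^r$.
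\end{proof}

\subsection{Brackets}

\begin{lemma}\label{lem-bracket}
Let $J=(\rho,j)$ be a current and let $H_1,H_2$ be smooth real functions on $\M$. Then, as the integer $N$ tends to infinity,
\[
J+\sqrt{2N}\,\nabla^\perp(H_1\cos Nt+H_2\sin Nt)\ \rightsquigarrow\ J+\nabla^\perp\big(\rho^{-1}\{H_1,H_2\}\big).
\]
\end{lemma}

\begin{proof}
Put $Y_i=\nabla^\perp H_i/\rho$ and $\theta=Nt$, and let $v^N$ be the velocity of the left-hand side. Consider
\[
h=x-\sqrt{2/N}\,(Y_1\sin\theta-Y_2\cos\theta)+N^{-1}U(t,x,\theta),
\]
with $U$ smooth and periodic in $\theta$. Then $h-\id=O(N^{-1/2})$ in $C^{r+1}$, so the transformed density converges to $\rho$ in $C^r$. Up to an error $O(N^{-1/2})$ in $C^r$,
\[
\partial_th+Dh\,v^N=\frac j\rho+\partial_\theta U-2(DY_1\sin\theta-DY_2\cos\theta)(Y_1\cos\theta+Y_2\sin\theta).
\]
We choose $U$ to cancel the oscillating part of the last term. Its mean in $\theta$ is $[Y_1,Y_2]=DY_2\,Y_1-DY_1\,Y_2$. Since $\div(\rho Y_i)=0$,
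\[
\rho\,[Y_1,Y_2]=\sum_l\partial_l\big(\rho\,(Y_1^lY_2-Y_2^lY_1)\big)=\nabla^\perp\big(\rho\det(Y_1,Y_2)\big),
\]
and $\rho\det(Y_1,Y_2)=\rho^{-1}\{H_1,H_2\}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-drift}}

Write $J^0=J[\psi^0]$ and $\rho=|\psi^0|^2$. Call a drift \textit{attainable} if the conclusion of the proposition holds for it. By \eqref{diagonal}, $b$ is attainable if $J^0+b^n\rightsquigarrow J^0+b$ for some attainable drifts $b^n$.

Let $\mathcal H$ be the space of real finite linear combinations of the characters \eqref{characters} with $m$ primitive, with coefficients smooth in $\lambda$. It is stable under multiplication by $\cos Nt$ and $\sin Nt$. Below, $c$ is a vector depending only on $\lambda$.

\begin{proof}[Proof of Proposition \ref{prop-drift}]
\textit{Step 1: $b=c+\nabla^\perp H$ is attainable for $H\in\mathcal H$.} If $m$ is primitive and $\omega\in\frac12|m|^2+\Z$, there is $k\in\Z^2$ with $k\cdot m+\frac12|m|^2=\omega$. For real $\alpha,\beta$, the function $\phi=E_k+\frac12\beta e^{i\alpha}E_{k+m}$ is an envelope for $m^\perp$, and
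\[
|\phi|^2m^\perp=\big(1+\tfrac14\beta^2\big)m^\perp+\nabla^\perp\big(\beta\sin(m\cdot x-\omega t+\alpha)\big).
\]
Constant vectors come from constant envelopes, because
\[
c_ie_i=(1+c_i/4)^2e_i+(1-c_i/4)^2(-e_i).
\]
Hence $b=\sum_{i=1}^L|\phi_i|^2w_i$, where $\phi_i$ is an envelope for $w_i$. We replace these terms by beams one at a time. At each stage we apply Lemma \ref{lem-beam} to the wave function already constructed, with the remaining terms as the drift, and then we use \eqref{diagonal}. The amplitudes of the beams tend to zero, so $b$ is attainable.

\textit{Step 2: brackets.} We claim that
\[
c+\nabla^\perp\Big(H+\rho^{-1}\sum_{l=1}^L\{H_l,H_l'\}\Big)
\]
is attainable for all $H,H_l,H_l'\in\mathcal H$. The case $L=0$ is Step 1. By Lemma \ref{lem-bracket}, the last bracket is obtained in the limit by adding $\sqrt{2N}(H_L\cos Nt+H_L'\sin Nt)\in\mathcal H$ to $H$. The claim follows by induction on $L$.

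\textit{Step 3: density.} Let $m\neq0$. Write $m=qm_0$ with $m_0$ primitive, and complete $m_0$ to a basis $(m_0,m')$ of $\Z^2$. The vectors $m'$ and $m''=m-m'$ are primitive and not parallel. Any character with wave vector $m$ is a product of characters with wave vectors $m'$ and $m''$, and so it is a nonzero multiple of their bracket. Therefore every real trigonometric polynomial on $\M$ with zero spatial mean is of the form $\sum_l\{H_l,H_l'\}$ with $H_l,H_l'\in\mathcal H$.

A drift as in the statement can be written as $b=c+\nabla^\perp H$ with $H$ smooth on $\M$. Subtracting a function of $t$ from $H$, we may assume that $\int\rho H\,\d x=0$ for all $t$. Let $S_n$ be the partial sums of the Fourier series of $\rho H$. The drifts $c+\nabla^\perp(S_n/\rho)$ are attainable by Step 2 and converge to $b$ with all derivatives. Hence $b$ is attainable.
\end{proof}

\section{A conditionally stable Bernoulli map}\label{sec-model}

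\begin{proposition}\label{prop-model}
Let $\mu$ be a probability measure on $\T^2$ with smooth positive density. There are a smooth $\mu$-preserving diffeomorphism $G$ homotopic to the identity, six points $p_1,\dots,p_6$ and a $C^2$-neighborhood $\mathcal U$ of $G$ with the following properties. The map $F=G$ satisfies
\begin{equation}\label{jets}
F(p_i)=p_i,\quad DF(p_i)=I,\quad i=1,\dots,6,
\end{equation}
and every smooth $\mu$-preserving diffeomorphism $F\in\mathcal U$ satisfying \eqref{jets} is Bernoulli.
\end{proposition}

By \eqref{moser}, it is enough to construct $G$ on some smooth torus $\Sigma$ with some smooth area form. We first modify a linear Anosov map, and then pass to a surface on which it becomes homotopic to the identity.

\subsection{Slowing down a linear map}

Let $T_0=\R^2/\Z^2$. The symmetric matrix
\[
A=\begin{pmatrix}5&2\\2&1\end{pmatrix}
\]
has eigenvalues $e^{\pm\tau}=3\pm2\sqrt2$ and fixes each point of the four-point set $P_0=(\frac12\Z^2)/\Z^2$. Let $(\xi,\eta)$ be orthonormal coordinates along the expanding and contracting directions, and put
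\[
Q=\d\xi^2-\d\eta^2,\qquad\varrho=(\xi^2+\eta^2)^{1/2}.
\]
The form $A^*Q-Q$ is positive definite.

Fix $\varrho_1>0$ with $e^\tau\varrho_1<\frac14$. Choose a smooth function $a:\R\to[0,1]$ with $|a'|\leq\frac12$, which equals $1$ near $-\infty$ and $0$ on $[\log\varrho_1,\infty)$. Define
\[
\zeta(\varrho)=\exp\Big(-\int_{\log\varrho}^\infty a(s)\,\d s\Big),\qquad H=\zeta(\varrho)\,\xi\eta.
\]
Then $\zeta=1$ for $\varrho\geq\varrho_1$, and $\zeta$ is a positive multiple of $\varrho$ near $0$. The field $(H_\eta,-H_\xi)$ is odd, $C^1$, globally Lipschitz and smooth away from the origin. Let $\Phi_s$ be its flow on $\R^2$.

The map $A^{-1}\Phi_\tau$ is the identity for $\varrho\geq e^\tau\varrho_1$. We place a copy of it around each point of $P_0$ and compose with $A$. This gives an area preserving $C^1$ diffeomorphism $g$ of $T_0$, smooth outside $P_0$ and commuting with $-\id$. It equals $\Phi_\tau$ in coordinates centered at any point of $P_0$ when $\varrho\leq e^\tau\varrho_1$, and it equals $A$ elsewhere.

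\begin{lemma}\label{lem-slow}
For every $x\in T_0$ and every tangent vector $v$ at $x$,
\[
Q(Dg\,v)-Q(v)\geq c\operatorname{dist}(x,P_0)\,|v|^2.
\]
\end{lemma}

\begin{proof}
Only $\Phi_\tau$ needs to be considered. Put $\sigma=\xi\eta/\varrho^2\in[-\frac12,\frac12]$, and evaluate $a,a'$ at $\log\varrho$. From $\varrho\zeta'=a\zeta$ and $\varrho^2\zeta''=(a^2-a+a')\zeta$ we obtain
\[
H_{\xi\eta}=\zeta\big(1+a+(a^2-2a+a')\sigma^2\big),\qquad\Delta H=\zeta\,\sigma\,(a^2+4a+a').
\]
Hence
\[
H_{\xi\eta}-\tfrac12|\Delta H|\geq\zeta\Big(1+a-\frac{2a-a^2}4-\frac{a^2+4a}4-\frac{|a'|}2\Big)=\zeta\Big(1-\frac a2-\frac{|a'|}2\Big)\geq\frac\zeta4.
\]
For $v(s)=D\Phi_s\,v$, the linearized equation gives
\[
\frac12\frac{\d}{\d s}Q(v(s))=H_{\xi\eta}\,|v(s)|^2+\Delta H\,v_1(s)v_2(s)\geq\frac\zeta4\,|v(s)|^2.
\]
Since the field is Lipschitz, $|\Phi_s(x)|\geq c|x|$ and $|v(s)|\geq c|v|$ for $s\in[0,\tau]$. Also $\zeta(\varrho)\geq c\varrho$ on bounded sets. It remains to integrate in $s$.
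\end{proof}

\subsection{Proof of Proposition \ref{prop-model}}

\textit{Step 1: the surface.} The quotient $S=T_0/\{\pm\id\}$ is a sphere with a flat metric and four cone points of angle $\pi$. The map $g$ descends to an orientation preserving homeomorphism $\bar g$ of $S$ which fixes these points.

Choose three of the cone points. Let $\Sigma\to S$ be the cyclic triple cover branched over them, with monodromy $1\in\Z/3\Z$ around each. Its Euler characteristic is $3\cdot2-3\cdot2=0$, so $\Sigma$ is a torus. It has a set $P$ of six cone points, three of angle $3\pi$ and three of angle $\pi$. On $\Sigma\setminus P$ the coordinates $(\xi,\eta)$ are defined up to translations and a common sign. The flat metric, the area form and $Q$ are therefore defined there.

An orientation preserving homeomorphism of the sphere fixing three points is isotopic to the identity relative to these points \cite[Proposition 2.3]{FM}. We apply this to $\bar g$ and the branch points, and lift the isotopy starting from the identity of $\Sigma$. Its endpoint is a homeomorphism $\tilde g$ which covers $\bar g$, is isotopic to the identity and commutes with the deck transformations. Set $G=\tilde g^3$.

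Near $P$, the odd flow $\Phi_s$ induces a local flow $\tilde\Phi_s$ which fixes the points of $P$. Near the fiber over each cone point of $S$, the maps $\tilde g$ and $\tilde\Phi_\tau$ differ by a deck transformation. The deck group has order three and commutes with both, so $G=\tilde\Phi_{3\tau}$ near $P$.

\textit{Step 2: smoothness.} At a cone point of angle $n\pi$, $n\in\{1,3\}$, take polar coordinates $(\varrho,\vartheta)$ with $\vartheta\in\R/n\pi\Z$ and $\xi\eta=\frac12\varrho^2\sin2\vartheta$. We declare
\[
z=\sqrt{n/2}\;\varrho\,e^{2i\vartheta/n}\in\mathbb C
\]
to be a smooth chart. In this chart the area form is the standard one. Near $z=0$, the function $H$ is a constant multiple of
\[
|z|^2\Im z\quad(n=1),\qquad\Im z^3\quad(n=3).
\]
Both are homogeneous cubic polynomials. Thus $G$ is a smooth area preserving diffeomorphism of $\Sigma$ which satisfies \eqref{jets} at the points of $P$.

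In the chart $z$, the coefficients of $Q$ and of the flat metric are homogeneous of degree zero and smooth away from $0$. So the flat metric is comparable to a smooth one, and
\begin{equation}\label{Q-bounds}
|Q(z)|\leq C,\qquad|\nabla Q(z)|\leq C/|z|.
\end{equation}
Lemma \ref{lem-slow} applies to $\tilde g$, and its two further iterates can only increase $Q$. Therefore
\begin{equation}\label{G-cone}
(G^*Q-Q)_x(v)\geq c\operatorname{dist}(x,P)\,|v|^2,\quad x\in\Sigma\setminus P.
\end{equation}

\textit{Step 3: perturbations.} Let $F$ be a smooth area preserving diffeomorphism which satisfies \eqref{jets} and is at $C^2$-distance at most $\delta$ from $G$. In a small fixed disc around a point of $P$,
\[
|G(z)|\geq|z|/2,\qquad|F(z)-G(z)|\leq C\delta|z|^2,\qquad|DF(z)-DG(z)|\leq C\delta|z|.
\]
For small $\delta$, the segment from $G(z)$ to $F(z)$ stays at distance at least $|z|/4$ from the origin. Hence \eqref{Q-bounds} gives $|F^*Q-G^*Q|\leq C\delta|z|$, which is dominated by \eqref{G-cone} if $\delta$ is small.

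The complement of these discs is a compact subset of $\Sigma\setminus P$, on which $F^*Q\to G^*Q$ uniformly as $\delta\to0$. We conclude that for small $\delta$ the form $F^*Q-Q$ is positive definite on all of $\Sigma\setminus P$. This set is connected, invariant and of full area, so Theorem \ref{thm-cone} applies. \qed

\section{Proofs of the main results}\label{sec-proofs}

A nodeless state is bounded away from zero, since $\M$ is compact. Truncating its Fourier series and normalizing, we may assume throughout that $\psi^0$ is a finite superposition. We write $J^0=J[\psi^0]$ and $\mu=|\psi^0_0|^2\d x$. Solutions converging uniformly to $\psi^0$ have norms tending to one, and normalization does not change their flows. We may therefore normalize at the end.

\subsection{Proofs of Theorems \ref{thm-main} and \ref{thm-persist} and Corollary \ref{cor-H}}\label{subsec-main-proof}

Take $r=2$, and let $G$, $p_i$ and $\mathcal U$ be given by Proposition \ref{prop-model}, with $\mathcal U$ open. Around each $p_i$ choose a centered chart in which $\mu$ has constant density. Shrinking $\mathcal U$, we can define, for $\mu$-preserving $F\in\mathcal U$,
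\[
\Xi(F)=\big(F(p_i),\ \log DF(p_i)\big)_{i=1}^6\in\big(\R^2\times\mathfrak{sl}_2(\R)\big)^6=\R^{30}.
\]
Condition \eqref{jets} is the equation $\Xi(F)=0$.

For $\lambda=(y_i,L_i)_{i=1}^6$, let $Z_\lambda$ and $Z'_\lambda$ be fields which are Hamiltonian for $\mu$, linear in $\lambda$, and equal near $p_i$ to $y_i$ and $z\mapsto L_iz$ respectively. They are obtained by cutting off the corresponding linear and quadratic Hamiltonians. Put
\[
G_\lambda=\exp Z_\lambda\circ\exp Z'_\lambda\circ G.
\]
If $B$ is a small closed ball centered at $0$, then $G_\lambda\in\mathcal U$ and $\Xi(G_\lambda)=\lambda$ for all $\lambda\in B$. Let $b_\lambda$ be the drift given by Lemma \ref{lem-suspension} for this family.

\begin{lemma}\label{lem-brouwer}
There is $\eta_0>0$ such that every smooth family of currents $\{J_\lambda\}_{\lambda\in B}$ with $\|J-(J^0+b)\|_2<\eta_0$ has a member whose return map is Bernoulli.
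\end{lemma}

\begin{proof}
The return map $F_\lambda$ of $J_\lambda$ preserves a probability measure $\mu_\lambda$ with smooth density. As $\eta_0\to0$, the map $F_\lambda$ tends to $G_\lambda$ and the density of $\mu_\lambda$ tends to that of $\mu$, both in $C^2$ and uniformly in $\lambda$. Let $k_\lambda$ be the diffeomorphism given by \eqref{moser} which carries $\mu_\lambda$ to $\mu$. Then
\[
\hat F_\lambda=k_\lambda\circ F_\lambda\circ k_\lambda^{-1}
\]
preserves $\mu$, depends smoothly on $\lambda$, and is uniformly $C^2$-close to $G_\lambda$.

For small $\eta_0$ we thus have $\hat F_\lambda\in\mathcal U$, and the continuous map $\lambda\mapsto\lambda-\Xi(\hat F_\lambda)$ sends $B$ into itself. By Brouwer's theorem it has a fixed point. There $\Xi(\hat F_\lambda)=0$, so $\hat F_\lambda$ is Bernoulli by Proposition \ref{prop-model}, and so is $F_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-persist}]
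Proposition \ref{prop-drift} gives a smooth family of nodeless finite superpositions $\psi^\lambda$, uniformly as close to $\psi^0$ as we wish, and changes of variables $h^\lambda$ such that
\[
\|h^\lambda_*J[\psi^\lambda]-(J^0+b_\lambda)\|_2<\eta_0/2.
\]
We now fix these families. Equation \eqref{schrodinger} preserves the $H^5$ norm, and $H^5\subset C^3$. If $\|\chi_0\|_{H^5}$ is small enough, then $\psi^\lambda+\chi$ is nodeless and the currents $h^\lambda_*J[\psi^\lambda+\chi]$ satisfy the hypothesis of Lemma \ref{lem-brouwer}.

For some $\lambda$ the return map of $\psi^\lambda+\chi$ is therefore conjugate to a Bernoulli map, by a diffeomorphism which matches the invariant measures. This proves Theorem \ref{thm-persist}. Taking $\chi=0$ and applying Lemma \ref{lem-mixing} gives Theorem \ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-H}]
Let $\psi$ be given by Theorem \ref{thm-main} with $\psi^0=1$. On $\T^d=(\T^2)^{d/2}$ consider the product $\prod_i\psi(t,x^{(i)})$. Its return map is $F\times\dots\times F$, which is Bernoulli. The proof of Lemma \ref{lem-mixing} applies in any dimension, and to initial densities which need not be products. The Born probability of each cell is bounded below uniformly in time. Hence all the ratios in the definition of $\bar H(t)$ tend to $1$.
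\end{proof}

\subsection{Proof of Theorem \ref{thm-fail}}

Take a chart in which $\mu$ has constant density. Cutting off a radial Hamiltonian, we obtain a $\mu$-preserving diffeomorphism $G'$, isotopic to the identity, which equals $z\mapsto e^{i(1+|z|^2)}z$ on a small disc.

By Moser's twist theorem \cite{Moser62}, there are an integer $r\geq2$ and a $C^r$-neighborhood $\mathcal V$ of $G'$ with the following property. Every diffeomorphism in $\mathcal V$ which preserves a smooth positive area form has an invariant simple closed curve in this disc, and hence an invariant open disc.

Apply Lemma \ref{lem-suspension} and Proposition \ref{prop-drift} with this $r$ and without parameters. We obtain a nodeless state $\psi$ with $\sup|\psi-\psi^0|<\delta$ and a change of variables $h$ such that the return map of $h_*J[\psi]$ lies in $\mathcal V$. With $h$ fixed, both properties persist under perturbations of $\psi_0$ which are small in $H^{r+3}$.

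For each such state, the return map $F$ has an invariant disc $D$ of Born measure strictly between $0$ and $1$. Take $f_0$ proportional to $|\psi_0|^2{\bf 1}_D$. By \eqref{floquet} we have $X_{4\pi n}=F^{2n}$, so $f_{4\pi n}=f_0$ for all $n$, whereas $|\psi_{4\pi n}|^2=|\psi_0|^2$. The state is not relaxing. \qed

\subsection{Proof of Theorem \ref{thm-diffusion}}

We use an estimate of Flandoli, Galeati and Luo \cite[Proposition 5.1]{FGL}. Let $(a_k)_{k\in\Z^2\setminus\{0\}}$ be real, finitely supported and radial, with $\|a\|_{\ell^2}=1$. Consider the homogeneous divergence free Gaussian field, white in time, whose $k$-th Fourier mode has amplitude proportional to $a_k$. We normalize it so that its It\^o--Stratonovich corrector is $\kappa\Delta$. If $Y_t$ is its Stratonovich flow and $S_tf=f\circ Y_t^{-1}$, then
\[
\mathbb E\Big[\sup_{t\in[0,T]}\|S_t-e^{\kappa t\Delta}\|_{H^2\to H^{-1}}^2\Big]\leq C_{\kappa,T}\,\|a\|_{\ell^\infty}.
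\]
We spread $a$ over a large number of modes, so that the right-hand side is small. Then, with positive probability,
\begin{equation}\label{heat}
\sup_{t\in[0,T]}\big|\<f_0,\varphi\circ Y_t\>-\<e^{\kappa t\Delta}f_0,\varphi\>\big|\leq\frac\delta4\,\|f_0\|_{H^2}\|\varphi\|_{C^1}
\end{equation}
for all $f_0$ and $\varphi$.

By the Wong--Zakai theorem for flows \cite[Section 5.7]{Kunita}, almost every realization of $Y$ is a uniform limit on $[0,T]\times\T^2$ of flows of smooth divergence free fields with zero mean. These fields can be taken to vanish near $t=0$ and $t=T$. A uniform change of size $\eta$ in $Y$ changes $\<f_0,\varphi\circ Y_t\>$ by at most $C\eta\|f_0\|_{L^1}\|\varphi\|_{C^1}$. So there is a deterministic flow $Y_t$ as in Lemma \ref{lem-suspension}(ii) which satisfies \eqref{heat} with $\delta/2$ in place of $\delta/4$.

Now repeat the construction of Section \ref{subsec-main-proof} for $\psi^0=1$, using the drift of Lemma \ref{lem-suspension}(ii). Put $c_*=c_0$, which depends only on $G$ and its lift. Taking $B$ small makes $c_\lambda$ as close to $c_*$ as we wish. The changes of variables in Proposition \ref{prop-drift} tend uniformly to the identity. Hence the Bohmian flow of the resulting relaxing state can be made uniformly as close as we wish to $Y_t+tc_*$ on $[0,T]$. Since $\<f_t,\varphi\>=\<f_0,\varphi\circ X_t\>$, the theorem follows by applying the estimate for $Y$ to the translates $\varphi(\cdot+tc_*)$. \qed

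\begin{thebibliography}{99}

\bibitem{ACV} E. Abraham, S. Colin, A. Valentini, Long-time relaxation in pilot-wave theory. \textit{J. Phys. A} \textbf{47} (2014), 395306.

\bibitem{AS} A. Agrachev, A. Sarychev, Navier--Stokes equations: controllability by means of low modes forcing. \textit{J. Math. Fluid Mech.} \textbf{7} (2005), 108--152.

\bibitem{BM} N. N. Bogoliubov, Y. A. Mitropolsky, \textit{Asymptotic Methods in the Theory of Non-linear Oscillations}. Gordon and Breach, 1961.

\bibitem{Bohm52} D. Bohm, A suggested interpretation of the quantum theory in terms of ``hidden'' variables, I. \textit{Phys. Rev.} \textbf{85} (1952), 166--179.

\bibitem{Bohm53} D. Bohm, Proof that probability density approaches $|\psi|^2$ in causal interpretation of the quantum theory. \textit{Phys. Rev.} \textbf{89} (1953), 458--466.

\bibitem{BV} D. Bohm, J.-P. Vigier, Model of the causal interpretation of quantum theory in terms of a fluid with irregular fluctuations. \textit{Phys. Rev.} \textbf{96} (1954), 208--216.

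\bibitem{CDE} G. Contopoulos, N. Delis, C. Efthymiopoulos, Order in de Broglie--Bohm quantum mechanics. \textit{J. Phys. A} \textbf{45} (2012), 165301.

\bibitem{Drezet} A. Drezet, Justifying Born's rule $P_\alpha=|\Psi_\alpha|^2$ using deterministic chaos, decoherence, and the de Broglie--Bohm quantum theory. \textit{Entropy} \textbf{23} (2021), 1371.

\bibitem{DGZ} D. D\"urr, S. Goldstein, N. Zangh\`i, Quantum equilibrium and the origin of absolute uncertainty. \textit{J. Stat. Phys.} \textbf{67} (1992), 843--907.

\bibitem{EE} C. J. Earle, J. Eells, A fibre bundle description of Teichm\"uller theory. \textit{J. Differential Geom.} \textbf{3} (1969), 19--43.

\bibitem{FM} B. Farb, D. Margalit, \textit{A Primer on Mapping Class Groups}. Princeton University Press, 2012.

\bibitem{FGL} F. Flandoli, L. Galeati, D. Luo, Quantitative convergence rates for scaling limit of SPDEs with transport noise. arXiv:2104.01740.

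\bibitem{Frisk} H. Frisk, Properties of the trajectories in Bohmian mechanics. \textit{Phys. Lett. A} \textbf{227} (1997), 139--142.

\bibitem{Gerber} M. Gerber, Conditional stability and real analytic pseudo-Anosov maps. \textit{Mem. Amer. Math. Soc.} \textbf{54} (1985), no. 321.

\bibitem{GK} M. Gerber, A. Katok, Smooth models of Thurston's pseudo-Anosov maps. \textit{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{15} (1982), 173--204.

\bibitem{HWCD} M. Hatifi, R. Willox, S. Colin, T. Durt, Bouncing oil droplets, de Broglie's quantum thermostat and convergence to equilibrium. arXiv:1807.00569.

\bibitem{Katok79} A. Katok, Bernoulli diffeomorphisms on surfaces. \textit{Ann. of Math.} \textbf{110} (1979), 529--547.

\bibitem{KB} A. Katok, with the collaboration of K. Burns, Infinitesimal Lyapunov functions, invariant cone families and stochastic properties of smooth dynamical systems. \textit{Ergodic Theory Dynam. Systems} \textbf{14} (1994), 757--785.

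\bibitem{Kunita} H. Kunita, \textit{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{LL} J. Lewowicz, E. Lima de S\'a, Analytic models of pseudo-Anosov maps. \textit{Ergodic Theory Dynam. Systems} \textbf{6} (1986), 385--392.

\bibitem{LW} C. Liverani, M. Wojtkowski, Ergodicity in Hamiltonian systems. \textit{Dynamics Reported} \textbf{4} (1995), 130--202.

\bibitem{Moser62} J. Moser, On invariant curves of area-preserving mappings of an annulus. \textit{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1962), 1--20.

\bibitem{Moser65} J. Moser, On the volume elements on a manifold. \textit{Trans. Amer. Math. Soc.} \textbf{120} (1965), 286--294.

\bibitem{Nelson} E. Nelson, Derivation of the Schr\"odinger equation from Newtonian mechanics. \textit{Phys. Rev.} \textbf{150} (1966), 1079--1085.

\bibitem{Pesin} Ya. B. Pesin, Characteristic Lyapunov exponents and smooth ergodic theory. \textit{Russian Math. Surveys} \textbf{32} (1977), no. 4, 55--114.

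\bibitem{TRV} M. D. Towler, N. J. Russell, A. Valentini, Time scales for dynamical relaxation to the Born rule. \textit{Proc. R. Soc. A} \textbf{468} (2012), 990--1013.

\bibitem{Val91} A. Valentini, Signal-locality, uncertainty, and the subquantum $H$-theorem, I. \textit{Phys. Lett. A} \textbf{156} (1991), 5--11.

\bibitem{Val19} A. Valentini, Foundations of statistical mechanics and the status of the Born rule in de Broglie--Bohm pilot-wave theory. arXiv:1906.10761.

\bibitem{VW} A. Valentini, H. Westman, Dynamical origin of quantum probabilities. \textit{Proc. R. Soc. A} \textbf{461} (2005), 253--272.

\bibitem{WP} D. A. Wisniacki, E. R. Pujals, Motion of vortices implies chaos in Bohmian mechanics. \textit{Europhys. Lett.} \textbf{71} (2005), 159--165.

\bibitem{Woj} M. Wojtkowski, Invariant families of cones and Lyapunov exponents. \textit{Ergodic Theory Dynam. Systems} \textbf{5} (1985), 145--161.

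\end{thebibliography}

\end{document}
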